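\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The grazing collision limit by duality]{A short proof of the rate of convergence in the grazing collision limit for soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godinho estimated the quadratic Wasserstein distance between weak solutions of the spatially homogeneous Boltzmann and Landau equations when collisions become grazing. We derive his estimates from Kantorovich duality and an elementary inequality for mollified convex functions, without stochastic calculus, strong approximation or ellipticity. For soft potentials the argument gives the rate $\epsilon^{1/2}$ in place of $\epsilon^{p/(2p+3)}$, and it uses four moments in place of $p+2\geq7$. The Coulomb case follows from the same differential inequality.
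\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Boltzmann equation}
The velocity distribution $f_t$ of a homogeneous dilute gas is a probability measure on $\R^3$ governed by
\begin{equation}\label{boltz}
\partial_tf_t(v)=\int_{\R^3}\int_{\mathbb S^2}B(|v-v_*|,\theta)\big[f_t(v')f_t(v_*')-f_t(v)f_t(v_*)\big]\,d\sigma\,dv_*.
\end{equation}
Here $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$, $v_*'=v+v_*-v'$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. We work with kernels of the form
\begin{equation}\label{A1}\tag{\textbf{A1}}
B(r,\theta)\sin\theta=(r+h)^\gamma\beta(\theta),\qquad\gamma\in[-3,0),\quad h\in[0,1],
\end{equation}
where $\beta\geq0$ is normalized by
\begin{equation}\label{A2}\tag{\textbf{A2}}
\int_0^\pi\theta^2\beta(\theta)\,d\theta=\frac4\pi.
\end{equation}
The concentration of $\beta$ on small angles is measured by
\begin{equation}\label{delta}
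\delta(\beta)=\Big(\frac1{4\pi}\int_0^\pi\theta^4\beta(\theta)\,d\theta\Big)^{1/4}\in(0,1].
\end{equation}

For \emph{soft potentials}, $\gamma\in(-3,0)$ and $h=0$. We start from a function $\beta$ satisfying \eqref{A2} and, for some $\nu\in(0,2)$ and $c_1,c_2>0$,
\begin{equation}\label{A3}\tag{\textbf{A3}}
c_1\theta^{-1-\nu}\leq\beta(\theta)\leq c_2\theta^{-1-\nu},\qquad\theta\in(0,\pi].
\end{equation}
For $\epsilon\in(0,\pi]$ the grazing kernel is
\begin{equation}\label{soft}
B_\epsilon(r,\theta)\sin\theta=r^\gamma\beta_\epsilon(\theta),\qquad
\beta_\epsilon(\theta)=\frac{\pi^3}{\epsilon^3}\beta\Big(\frac{\pi\theta}\epsilon\Big)\one_{\theta<\epsilon}.
\end{equation}
It satisfies \eqref{A2} and vanishes for $\theta\geq\epsilon$, so that $\delta(\beta_\epsilon)\leq\epsilon^{1/2}$.

For the \emph{Coulomb potential}, $\gamma=-3$. Given $\epsilon\in(0,1)$ and $h_\epsilon\in(0,1)$, the kernel is
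\begin{equation}\label{AC}\tag{\textbf{AC}}
B_\epsilon(r,\theta)\sin\theta=(r+h_\epsilon)^{-3}\beta_\epsilon(\theta),\qquad
\beta_\epsilon(\theta)=\frac{c_\epsilon}{\log\frac1\epsilon}\,\frac{\cos(\theta/2)}{\sin^3(\theta/2)}\one_{\epsilon\leq\theta\leq\pi/2},
\end{equation}
with $c_\epsilon$ determined by \eqref{A2}. On $[\epsilon,\pi/2]$ the function $\beta_\epsilon$ is comparable to $\theta^{-3}/\log\frac\pi{2\epsilon}$, so that $\delta(\beta_\epsilon)\leq C(\log\frac1\epsilon)^{-1/4}$.

\subsection{The Landau equation}
Write $\Pi(z)=|z|^2I-z\otimes z$. The equation obtained as $\epsilon\to0$ is
\begin{equation}\label{landau}
\partial_tg_t(v)=\frac12\operatorname{div}\int_{\R^3}|v-v_*|^\gamma\,\Pi(v-v_*)\big[g_t(v_*)\nabla g_t(v)-g_t(v)\nabla g_t(v_*)\big]\,dv_*.
\end{equation}

\subsection{Notation}
We put $\br v=(1+|v|^2)^{1/2}$. The space $C_b^2$ consists of the $C^2$ functions on $\R^3$ that are bounded together with their first two derivatives. For a probability measure $\mu$ on $\R^3$ and $\alpha\in(-3,0)$, let
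\[
M_p(\mu)=\int|v|^p\mu(dv),\qquad J_\alpha(\mu)=\sup_{v\in\R^3}\int|v-v_*|^\alpha\mu(dv_*),
\]
and let $\cP_p=\{\mu:M_p(\mu)<\infty\}$. We identify a measure with its density when it has one, and $H(\mu)=\int\mu\log\mu$ is then its entropy. H\"older's inequality on $\{|v-v_*|<1\}$ gives
\begin{equation}\label{JLq}
J_\alpha(\mu)\leq1+C_{\alpha,q}\|\mu\|_{L^q}\qquad\text{for }q>3/(3+\alpha).
\end{equation}
Finally, $\cW_2^2(\mu,\tilde\mu)$ is the minimum of $\E|V-W|^2$ over all pairs with $V\sim\mu$ and $W\sim\tilde\mu$.

\subsection{The main results}
Weak solutions are defined in Section \ref{weak}. For soft potentials, uniqueness is understood among the weak solutions whose $J_\gamma$ is locally integrable in time.

\begin{theo}\label{thsoft}
Let $\gamma\in(-3,0)$, let $\beta$ satisfy \eqref{A2} and \eqref{A3}, let $B_\epsilon$ be given by \eqref{soft} for $\epsilon\in(0,\pi]$, and let $f_0\in\cP_4$.

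(i) Suppose that $\gamma\in(-1,0)$, $\nu\in(-\gamma,1)$, $H(f_0)<\infty$ and $f_0\in\cP_p$ for some $p>\gamma^2/(\nu+\gamma)$. Then \eqref{boltz} with kernel $B_\epsilon$ and \eqref{landau} have unique global weak solutions $f^\epsilon$ and $g$ starting from $f_0$. For each $T>0$ there is $C=C(T,\gamma,f_0)$ such that
\[
\sup_{[0,T]}\cW_2(f_t^\epsilon,g_t)\leq C\epsilon^{1/2}.
\]

(ii) Suppose that $f_0\in L^q$ for some $q>3/(3+\gamma)$. Then there is $T_*=T_*(\gamma,q,\|f_0\|_{L^q})>0$ such that the two equations have unique weak solutions $f^\epsilon$ and $g$ on $[0,T_*]$ starting from $f_0$, and there is $C=C(\gamma,q,f_0)$ such that
\[
\sup_{[0,T_*]}\cW_2(f_t^\epsilon,g_t)\leq C\epsilon^{1/2}.
\]
\end{theo}

\begin{theo}\label{thcoul}
Let $\gamma=-3$, let $B_\epsilon$ be given by \eqref{AC} for $\epsilon\in(0,1)$, and let $f_0\in\cP_4\cap L^\infty$. There is $T_*=T_*(\|f_0\|_{L^\infty})>0$ such that, on $[0,T_*]$ and with initial datum $f_0$, equation \eqref{boltz} has a unique weak solution $f^\epsilon$ and \eqref{landau} has a unique bounded weak solution $g$. For some $C$ and $a>0$ depending only on $f_0$,
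\[
\sup_{[0,T_*]}\cW_2(f_t^\epsilon,g_t)\leq C\Big(h_\epsilon^a+\Big(\log\frac1\epsilon\Big)^{-a}\Big).
\]
\end{theo}

These statements contain Theorems 1.1 and 1.2 of Godinho \cite{God}. For soft potentials he assumes $f_0\in\cP_{p+2}$ with $p\geq5$ and obtains the rate $\epsilon^{p/(2p+3)}$. For the Coulomb potential he obtains the bound above when $f_0\in\cP_7\cap L^\infty$. We deduce both results from one inequality, Theorem \ref{general}.

\subsection{Comments and main difficulties}
Convergence of the collision operators goes back to Degond and Lucquin-Desreux \cite{DL} and Desvillettes \cite{Des}. Convergence of weak solutions along subsequences is due to Villani \cite{Vil}, and Carrillo, Delgadino and Wu \cite{CDW} later gave a variational proof. He \cite{He} and He and Yang \cite{HY} obtained rates for solutions in weighted Sobolev spaces of high order. In that setting the rate for soft potentials is $\epsilon$, which we do not reach. For data as rough as those above, the only earlier proof of a rate that we know is that of \cite{God}.

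Two solutions of the same equation can be compared by driving two particles with the same noise, as in Tanaka \cite{Tan} and Fournier and Gu\'erin \cite{FG1,FG2}. Here one particle jumps and the other diffuses, so there is no common noise. In \cite{God} the coefficients of the two stochastic equations are frozen on short time intervals, and Poisson and Gaussian increments are coupled by Zaitsev's multidimensional strong approximation theorem. This calls for an ellipticity estimate, a truncation of velocities, a well-chosen subdivision and several intermediate processes.

We work at one fixed time and construct no process. We mollify both solutions at a scale $\delta$ and use the mollified Kantorovich potentials as test functions. Such a potential is $|v|^2$ minus a mollified convex function. For a suitable mollifier, the second differences of that convex function are bounded below by almost the full quadratic term of its Taylor expansion. Hence, on the potential, the Boltzmann operator is \emph{bounded above} by a slightly slowed Landau operator, up to an error of order $\delta^{-2}\int\theta^4\beta$ (Lemma \ref{key}). Two diffusion operators remain, and the optimality conditions of the transport problem compare them. Mollification costs $\delta^2$, and the choice \eqref{delta} balances the two errors.

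Several ingredients are borrowed. Transport costs were differentiated through their dual formula by Fournier and Mouhot \cite{FM} and by Alfonsi, Corbetta and Jourdain \cite{ACJ}; see Caja-Lopez \cite{Caj} for analytic stability proofs for Landau equations. Lemma \ref{optimal} is an integrated form of the matrix inequality used in doubling of variables \cite{CIL}. Balancing a mollification error against a consistency error is classical \cite{Kuz}. Smoothing also appears in the diffusion approximations of Bonis \cite{Bon}, and Slep\v cev and Warren \cite{SW} use a kernel with exponential tails to compare nonlocal and local transport distances. The singular coefficients are handled in Sections \ref{secsoft} and \ref{seccoul} as in \cite{FG2} and Fournier \cite{Fou}. That only one of the two solutions needs to be regular for moderately soft potentials was observed by Fournier and Hauray \cite{FH} and Xu \cite{Xu}. Our contribution is the one-sided comparison of Lemma \ref{key} and its use in place of a coupling of the noises.

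The proof of Theorem \ref{general} quotes only Kantorovich duality and the gluing lemma. As in \cite{God}, uniqueness and global existence for each equation separately are taken from the literature. No result of \cite{God} is used.

\subsection{Plan of the paper}
Section \ref{weak} collects what we need about weak solutions. Section \ref{secgeneral} states the general estimate and derives the two theorems from it. Section \ref{dual} contains the main argument, which ends in a differential inequality. We integrate it for soft potentials in Section \ref{secsoft} and for the Coulomb potential in Section \ref{seccoul}. The appendix provides a time of existence independent of $\epsilon$.

\section{Weak solutions}\label{weak}

\subsection{Preliminary observations}
Let $z=v-v_*$. As $\varphi$ runs over $[0,2\pi)$, let $\Gamma(z,\varphi)$ run at constant speed over the circle of radius $|z|$ in the plane $z^\perp$. In spherical coordinates with axis $z$,
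\begin{equation}\label{mn}
v'=v+m+n,\qquad m=-\sin^2(\theta/2)\,z,\qquad n=\tfrac12\sin\theta\;\Gamma(z,\varphi).
\end{equation}
The shift $\varphi\mapsto\varphi+\pi$ changes $n$ into $-n$, and
\begin{equation}\label{mn2}
|m|^2+|n|^2=\sin^2(\theta/2)|z|^2,\qquad\int_0^{2\pi}n\otimes n\,d\varphi=\frac\pi4\sin^2\theta\;\Pi(z).
\end{equation}
We set $k=\pi\int_0^\pi\sin^2(\theta/2)\beta(\theta)\,d\theta$, which is at most $1$ by \eqref{A2}. For $\phi\in C^2$ define
\begin{align*}
A\phi(v,v_*)&=(|z|+h)^\gamma\int_0^\pi\Big(\int_0^{2\pi}[\phi(v')-\phi(v)]\,d\varphi\Big)\beta(\theta)\,d\theta,\\
L\phi(v,v_*)&=|z|^\gamma\Big[\frac12\Pi(z):\nabla^2\phi(v)-2z\cdot\nabla\phi(v)\Big],
\end{align*}
both being $0$ when $z=0$. Let $\cG$ stand for $A$ or $L$, and put $\bar\cG\phi(v,v_*)=\frac12[\cG\phi(v,v_*)+\cG\phi(v_*,v)]$. By Taylor's formula, the double integral in $A\phi$ equals $-2kz\cdot\nabla\phi(v)$ up to an error at most $|z|^2\sup|\nabla^2\phi|$. The supremum may be taken over the centered ball of radius $(|v|^2+|v_*|^2)^{1/2}$, which contains $v$, $v_*$ and $v'$. Consequently, for both operators, $\cG\phi$ is continuous on $\{z\neq0\}$ and
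\begin{equation}\label{Gbound}
|\bar\cG\phi(v,v_*)|\leq C|z|^{\gamma+2}\sup\big\{|\nabla^2\phi(x)|:\ |x|^2\leq|v|^2+|v_*|^2\big\}.
\end{equation}

\begin{defi}
A weak solution of \eqref{boltz} (take $\cG=A$) or of \eqref{landau} (take $\cG=L$ and $h=0$) is a measurable family $(\mu_t)_{t\in[0,T]}$ of probability measures such that $\sup_tM_2(\mu_t)$ and $\int_0^T\iint(|z|+h)^\gamma|z|\,\mu_t(dv)\mu_t(dv_*)\,dt$ are finite and, for all $\phi\in C_b^2$ and $t\in[0,T]$,
\begin{equation}\label{wf}
\int\phi\,d\mu_t=\int\phi\,d\mu_0+\int_0^t\iint\cG\phi(v,v_*)\,\mu_s(dv)\mu_s(dv_*)\,ds.
\end{equation}
\end{defi}

By symmetry, $\cG$ may be replaced by $\bar\cG$ in \eqref{wf}. The solutions we compare will satisfy, for some $K$ and all $t\in[0,T]$,
\begin{equation}\label{H}\tag{\textbf{H}}
M_2(\mu_t)\leq K,\qquad\text{and}\qquad J_{\gamma+1}(\mu_t)\leq K\ \text{ if }\gamma<-1.
\end{equation}
This implies
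\begin{equation}\label{conv}
\int|v-v_*|^\alpha\mu_t(dv_*)\leq C\br v^{\max(\alpha,0)}\qquad\text{for }\gamma+1\leq\alpha\leq2.
\end{equation}

\begin{lemma}\label{basic}
Let $\mu$ be a weak solution of either equation satisfying \eqref{H}. There is $C=C(\gamma,K,T)$ with the following properties.

(i) For $\phi\in C_b^2$, the map $t\mapsto\int\phi\,d\mu_t$ is $C^1$. Its derivative is $\iint\cG\phi\,d\mu_t\,d\mu_t$ and is bounded by $C\|\nabla^2\phi\|_\infty$.

(ii) $M_2(\mu_t)=M_2(\mu_0)$ and $M_4(\mu_t)\leq C(1+M_4(\mu_0))$ on $[0,T]$.
\end{lemma}

\begin{proof}
(i) The bound follows from \eqref{Gbound} and \eqref{conv}. It shows that $t\mapsto\mu_t$ is narrowly continuous. For $r\in(0,1)$, the function $\bar\cG\phi$ is bounded and continuous on $\{r\leq|z|\leq1/r\}$, and outside this set
\begin{equation}\label{tail}
|\bar\cG\phi|\leq C\|\nabla^2\phi\|_\infty\big(r|z|^{\gamma+1}+r^{|\gamma|}|z|^2\big).
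\end{equation}
Inserting a continuous cutoff in $|z|$ and using \eqref{conv}, we see that $t\mapsto\iint\bar\cG\phi\,d\mu_t\,d\mu_t$ is a uniform limit of continuous functions.

(ii) Formula \eqref{wf}, with $\bar\cG$, extends to every $\phi\in C^2$ with bounded Hessian. Indeed, if $\chi\in C_c^\infty$ equals $1$ near $0$, the functions $\phi\,\chi(\cdot/N)$, $N\geq1$, have uniformly bounded Hessians, and dominated convergence applies. For $\phi=|v|^2$ we have $\bar\cG\phi=0$, which gives the first claim.

Next take $\phi_N=\br v^2w_N$, where $w_N=N\br v^2/(N+\br v^2)$. Differentiating gives $|\nabla^2\phi_N|\leq Cw_N$. Moreover $w_N(x)\leq w_N(v)+w_N(v_*)$ when $|x|^2\leq|v|^2+|v_*|^2$. By \eqref{Gbound} and \eqref{conv},
\[
\iint|\bar\cG\phi_N|\,d\mu_t\,d\mu_t\leq C\iint|z|^{\gamma+2}w_N(v)\,\mu_t(dv)\mu_t(dv_*)\leq C\int\phi_N\,d\mu_t.
\]
Apply Gr\"onwall's lemma and let $N\to\infty$.
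\end{proof}

\subsection{Existence and uniqueness}
The following results are known. Each concerns one equation with a fixed kernel, and we need no uniformity in $\epsilon$ from them.

\begin{theo}\label{known}
(i) {\rm(\cite{FG1}, \cite[Theorem 1.3]{FG2})} Let $\gamma\in(-3,0)$, and consider either \eqref{boltz} with the kernel \eqref{soft} or \eqref{landau}. Two weak solutions with the same initial datum coincide if $J_\gamma$ is integrable in time for both and one of them has a density at all times.

(ii) {\rm(\cite{Fou})} For $\gamma=-3$, equation \eqref{landau} has at most one weak solution with a given initial datum and $\int_0^T\|g_t\|_{L^\infty}dt<\infty$.

(iii) {\rm(\cite[Corollary 2.4]{FM}, \cite[Corollary 1.4]{FG2})} Under the assumptions of Theorem \ref{thsoft}(i), each of the two equations has a global weak solution starting from $f_0$, made of densities, which lies in $L^1_{\rm loc}([0,\infty),L^q)$ for some $q>3/(3+\gamma)$.
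\end{theo}

Let us explain why the statements on \eqref{boltz} cover the rescaled kernel. Besides $\int\theta^2\beta<\infty$, the angular hypothesis of \cite{FG1} is that the inverse $G$ of $\theta\mapsto\int_\theta^\pi\beta$ satisfies
\[
\int_0^\infty\big(G(s/x)-G(s/y)\big)^2ds\leq C\frac{(x-y)^2}{x+y},\qquad x,y>0.
\]
It follows from \eqref{A3} by \cite[Lemma 1.1]{FG1}. Passing to $\beta_\epsilon$ replaces $G(s)$ by $\frac\epsilon\pi G(\epsilon^2s/\pi^2)$ and leaves the integral unchanged. In \cite{FM} the hypotheses are $\int\theta\beta<\infty$ and $\beta(\theta)\sim c\theta^{-1-\nu}$ at $0$. The latter serves only to bound the entropy dissipation from below through \cite{ADVW}. The dissipation increases with the kernel, so the lower bound that \eqref{A3} gives for $\beta_\epsilon$ near $0$ is enough.

The local statements require a time of existence common to all kernels. The next proposition is proved in the appendix.

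\begin{prop}\label{local}
Let $\gamma\in(-3,0)$ and $q\in(3/(3+\gamma),\infty]$, or let $\gamma=-3$ and $q=\infty$. Let $f_0\in\cP_2\cap L^q$. There is $T_*=T_*(\gamma,q,\|f_0\|_{L^q})>0$ such that \eqref{landau}, and \eqref{boltz} with any kernel satisfying \eqref{A1} and \eqref{A2}, each have a weak solution $\mu$ on $[0,T_*]$ with
\[
\mu_0=f_0,\qquad M_2(\mu_t)\leq M_2(f_0),\qquad\|\mu_t\|_{L^q}\leq2\|f_0\|_{L^q}.
\]
\end{prop}

\section{A general estimate}\label{secgeneral}

\begin{theo}\label{general}
Let $B$ satisfy \eqref{A1} and \eqref{A2}, and let $\delta=\delta(\beta)$. Let $f$ and $g$ be weak solutions of \eqref{boltz} and \eqref{landau} on $[0,T]$ which satisfy \eqref{H} and $M_4(f_0),M_4(g_0)\leq K$. There is $C=C(\gamma,K,T)$ such that the following holds for $t\in[0,T]$.

(i) Suppose that $\gamma\in(-3,0)$ and $h=0$. Put $j(s)=J_\gamma(g_s)$ if $\gamma\geq-1$, and $j(s)=J_\gamma(f_s)+J_\gamma(g_s)$ if $\gamma<-1$. Then
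\[
\cW_2^2(f_t,g_t)\leq C\big(\cW_2^2(f_0,g_0)+\delta^2\big)\exp\Big(C\int_0^tj(s)\,ds\Big).
\]

(ii) Suppose that $\gamma=-3$ and that $\|f_s\|_{L^\infty},\|g_s\|_{L^\infty}\leq K$ on $[0,T]$. Then
\[
\cW_2^2(f_t,g_t)\leq C\big(\cW_2^2(f_0,g_0)+\delta^2+h^2\big)^{\exp(-CT)}.
\]
\end{theo}

The proof occupies Sections \ref{dual} to \ref{seccoul}. We first draw the consequences.

\begin{proof}[Proof of Theorem \ref{thsoft}]
In case (i), existence and uniqueness follow from Theorem \ref{known} and \eqref{JLq}. Since $\gamma>-1$ and the energy is conserved, \eqref{H} holds with $K$ depending only on $f_0$. The function $j(s)=J_\gamma(g_s)$ is integrable on $[0,T]$ and does not depend on $\epsilon$.

In case (ii), take the solutions of Proposition \ref{local}. By \eqref{JLq}, their $J_\gamma$ is bounded and \eqref{H} holds, uniformly in $\epsilon$. They are unique by Theorem \ref{known}(i).

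In both cases Theorem \ref{general}(i) gives $\cW_2(f_t^\epsilon,g_t)\leq C\delta(\beta_\epsilon)\leq C\epsilon^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcoul}]
Proposition \ref{local} provides solutions $f^\epsilon$ and $g$ which are bounded and satisfy \eqref{H}, uniformly in $\epsilon$. The solution $g$ is unique by Theorem \ref{known}(ii). Under \eqref{AC} we have $|A\phi|\leq C_\epsilon\|\phi\|_\infty$, so $f^\epsilon$ is unique by Gr\"onwall's lemma in total variation. With $4a=\exp(-CT_*)$, Theorem \ref{general}(ii) gives
\[
\cW_2(f_t^\epsilon,g_t)\leq C\big(h_\epsilon^{4a}+\delta(\beta_\epsilon)^{4a}\big)\leq C\Big(h_\epsilon^a+\Big(\log\frac1\epsilon\Big)^{-a}\Big).\qedhere
\]
\end{proof}

\section{Dual interpretation of the distance}\label{dual}

In Sections \ref{dual} to \ref{seccoul} we are in the setting of Theorem \ref{general}, and $C$ depends only on $\gamma$, $K$ and $T$. By Lemma \ref{basic}, $M_4(f_t)+M_4(g_t)\leq C$ on $[0,T]$.

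\subsection{A mollified transport cost}
Let $\rho$ be the probability density proportional to $e^{-\br{x/\delta}}$ on $\R^3$. It is even, and $M_p(\rho)=C_p\delta^p$. Let $c(x)=\min(|x|^2,\delta^{-2})$; the truncation only serves to make the potentials bounded. We study
\[
D(t)=\min\big\{\E\,c(X-Y):\ X\sim f_t*\rho,\ Y\sim g_t*\rho\big\},\qquad u(t)=D(t)+\delta^2+h^2.
\]
Adding the same independent noise to both members of a coupling of $f_t$ and $g_t$ shows that
\begin{equation}\label{upper}
D(t)\leq\cW_2^2(f_t,g_t).
\end{equation}

Fix $t$. The cost is bounded and continuous, so Kantorovich duality \cite[Theorem 5.10]{OT} gives an optimal pair $(X,Y)$ and functions $\phi,\psi$ such that $D(t)=\E[\phi(X)+\psi(Y)]$ and
\[
\phi(x)=\inf_y[c(x-y)-\psi(y)],\qquad\psi(y)=\inf_x[c(x-y)-\phi(x)].
\]
In particular $\phi(x)+\psi(y)\leq c(x-y)$ for all $x,y$. After adding opposite constants we may assume that $\inf\phi=0$, and then $|\phi|,|\psi|\leq\delta^{-2}$. For each $y$, the function $x\mapsto|x|^2-c(x-y)$ is the maximum of two convex functions. Therefore $|x|^2-\phi(x)$ is convex. Our test functions are
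\[
\Phi=\phi*\rho,\qquad\Psi=\psi*\rho.
\]
They belong to $C_b^2$, with norms bounded in terms of $\delta$ alone.

By the gluing lemma \cite[Chapter 1]{OT}, we can complete $(X,Y)$ to a quadruple $(V,X,Y,W)$ in which
\begin{itemize}
\item $V\sim f_t$, and $X-V$ has law $\rho$ and is independent of $V$;
\item $W\sim g_t$, and $Y-W$ has law $\rho$ and is independent of $W$.
\end{itemize}
Let $(V_*,X_*,Y_*,W_*)$ be an independent copy, and set
\[
Z=V-V_*,\qquad\tilde Z=W-W_*,\qquad\Delta=|X-Y|+|V-W|+h,
\]
with $\Delta_*$ defined in the same way from the copy. Since $|x|^2\leq c(x)+\delta^2|x|^4$, we have $\E|X-Y|^2\leq D(t)+C\delta^2$. Also $\E|X-V|^2=\E|Y-W|^2=C\delta^2$. Hence
\begin{equation}\label{lower}
\cW_2^2(f_t,g_t)\leq\E\Delta^2\leq Cu(t).
\end{equation}

\begin{lemma}\label{deriv}
The function $D$ is Lipschitz. At each $t\in(0,T)$ where it is differentiable,
\[
D'(t)=\E\big[A\Phi(V,V_*)+L\Psi(W,W_*)\big].
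\]
\end{lemma}

\begin{proof}
With the potentials of time $t$, we have for every $s\in[0,T]$
\[
D(s)\geq\int\Phi\,df_s+\int\Psi\,dg_s,
\]
with equality at $s=t$. By Lemma \ref{basic}(i), the right-hand side is $C^1$ in $s$, and its derivative is bounded by a constant $C_\delta$ independent of $t$. Thus $D(t)-D(s)\leq C_\delta|t-s|$ for all $s$ and $t$. The difference of the two sides is minimal at $s=t$, which gives the formula.
\end{proof}

The next lemma states the first and second order conditions of optimality.

\begin{lemma}\label{optimal}
Let $\xi$ be an $\R^3$-valued function of $(V,V_*)$, and $\eta$ an $\R^3$-valued function of $(W,W_*)$. If they are integrable, then
\begin{equation}\label{first}
\E\big[\nabla\Phi(V)\cdot\xi+\nabla\Psi(W)\cdot\eta\big]\leq2\,\E\big[|X-Y|\,|\xi-\eta|\big].
\end{equation}
If they are square integrable, then
\begin{equation}\label{second}
\E\big[\nabla^2\Phi(V)\xi\cdot\xi+\nabla^2\Psi(W)\eta\cdot\eta\big]\leq2\,\E|\xi-\eta|^2.
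\end{equation}
\end{lemma}

\begin{proof}
The bounded vector $P=2(X-Y)\one_{|X-Y|<1/\delta}$ satisfies
\[
c(X-Y+y)\leq c(X-Y)+P\cdot y+|y|^2\qquad\text{for all }y\in\R^3.
\]
Suppose first that $\xi$ and $\eta$ are bounded. Since $X-V$ is independent of $(V,V_*)$ and $Y-W$ is independent of $(W,W_*)$, we have for $s\in\R$
\begin{align*}
\E\big[\Phi(V+s\xi)+\Psi(W+s\eta)\big]&=\E\big[\phi(X+s\xi)+\psi(Y+s\eta)\big]\\
&\leq\E\,c\big(X-Y+s(\xi-\eta)\big)\\
&\leq D(t)+s\,\E[P\cdot(\xi-\eta)]+s^2\,\E|\xi-\eta|^2.
\end{align*}
Equality holds at $s=0$. So the first derivatives at $0$ agree, which means that the left-hand side of \eqref{first} equals $\E[P\cdot(\xi-\eta)]$. The second derivatives at $0$ are ordered, which is \eqref{second}. Both facts extend to general $\xi,\eta$ by truncation, and $|P|\leq2|X-Y|$ gives \eqref{first}.
\end{proof}

\subsection{The Boltzmann operator on a mollified potential}
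Jumps are compared with diffusion in the following lemma, and nowhere else.

\begin{lemma}\label{key}
There is a continuous function $\lambda:\R^3\to[0,1]$ such that, for $z=v-v_*\neq0$,
\[
A\Phi(v,v_*)\leq(|z|+h)^\gamma\Big[\frac{\lambda(z)}2\Pi(z):\nabla^2\Phi(v)-2kz\cdot\nabla\Phi(v)+2\big(1-\lambda(z)\big)|z|^2\Big].
\]
Moreover $1-\lambda(z)\leq C\delta^2\br z^2$ and $0\leq1-k\leq C\delta^4$.
\end{lemma}

\begin{proof}
\underline{Step 1}: the mollifier. Fix $m,n\in\R^3$ and put
\[
\Lambda=\exp\Big(-\frac{|m|}\delta-\frac{|n|^2}{2\delta^2}\Big).
\]
The function $\br\cdot$ is $1$-Lipschitz and its Hessian is at most $I$. Hence, for $s\in[0,1]$, the average of the two numbers $\br{(x+m\pm sn)/\delta}$ is at most $\br{x/\delta}-\log\Lambda$. By convexity of the exponential,
\begin{equation}\label{kernel}
\tfrac12\big[\rho(x+m+sn)+\rho(x+m-sn)\big]\geq\Lambda\rho(x)\qquad\text{for all }x\in\R^3.
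\end{equation}

\underline{Step 2}: one pair of opposite jumps. Recall that $w(x)=|x|^2-\phi(x)$ is convex. So is the smooth function $U=w*\rho=|x|^2+M_2(\rho)-\Phi$. Its second derivative in the direction $n$ is
\[
U_{nn}:=\nabla^2U\,n\cdot n=\lim_{\tau\to0}\frac{w(\cdot+\tau n)+w(\cdot-\tau n)-2w}{\tau^2}*\rho.
\]
This is a pointwise limit of convolutions of $\rho$ with nonnegative functions. Therefore \eqref{kernel} also holds with $U_{nn}$ in place of $\rho$. Taylor's formula at $v+m$ and the convexity of $U$ now give
\begin{align*}
&\tfrac12\big[U(v+m+n)+U(v+m-n)\big]\\
&\qquad=U(v+m)+\int_0^1\frac{1-s}2\big[U_{nn}(v+m+sn)+U_{nn}(v+m-sn)\big]\,ds\\
&\qquad\geq U(v)+\nabla U(v)\cdot m+\frac\Lambda2U_{nn}(v).
\end{align*}
In terms of $\Phi$, this reads
\begin{multline}\label{jump}
\tfrac12\big[\Phi(v+m+n)+\Phi(v+m-n)\big]-\Phi(v)\\
\leq\frac\Lambda2\nabla^2\Phi(v)n\cdot n+\nabla\Phi(v)\cdot m+|m|^2+|n|^2-\Lambda|n|^2.
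\end{multline}

\underline{Step 3}: integration over the angles. Take $m$ and $n$ as in \eqref{mn}. Then $\Lambda$ depends only on $|z|$ and $\theta$, and we define
\[
\lambda(z)=\frac\pi4\int_0^\pi\Lambda\sin^2\theta\,\beta(\theta)\,d\theta\in[0,1].
\]
Integrate \eqref{jump} with respect to $d\varphi\,\beta(\theta)d\theta$. By the symmetry $n\mapsto-n$, the left-hand side gives $(|z|+h)^{-\gamma}A\Phi(v,v_*)$. By \eqref{mn2} and $\operatorname{tr}\Pi(z)=2|z|^2$, the right-hand side gives
\[
\frac{\lambda(z)}2\Pi(z):\nabla^2\Phi(v)-2kz\cdot\nabla\Phi(v)+2\big(k-\lambda(z)\big)|z|^2.
\]
As $k\leq1$, the main inequality follows.

Finally, $|m|\leq\theta^2|z|/4$, $|n|\leq\theta|z|/2$ and $\delta\leq1$, so that $1-\Lambda\leq\theta^2\br z^2/\delta^2$. Using $0\leq x^2-\sin^2x\leq x^4/3$, \eqref{A2} and \eqref{delta}, we obtain
\begin{align*}
1-\lambda(z)&=\frac\pi4\int_0^\pi(\theta^2-\Lambda\sin^2\theta)\beta(\theta)\,d\theta\leq C\frac{\br z^2}{\delta^2}\int_0^\pi\theta^4\beta(\theta)\,d\theta\leq C\delta^2\br z^2,\\
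1-k&=\frac\pi4\int_0^\pi\big(\theta^2-4\sin^2(\theta/2)\big)\beta(\theta)\,d\theta\leq C\delta^4.\qedhere
\end{align*}
\end{proof}

\subsection{The differential inequality}
Put $b_h(z)=(|z|+h)^\gamma z$ and $\sigma_h(z)=(|z|+h)^{\gamma/2}z$, with value $0$ at $z=0$.

\begin{prop}\label{diffineq}
For almost every $t$ we have $u'(t)\leq4\,\E R+C\delta^2$, where
\[
R=|X-Y|\,|b_h(Z)-b_0(\tilde Z)|+|\sigma_h(Z)-\sigma_0(\tilde Z)|^2.
\]
\end{prop}

\begin{proof}
Start from Lemma \ref{deriv} and bound $A\Phi$ by Lemma \ref{key}, writing $\lambda=\lambda(Z)$. To the first order terms apply \eqref{first}, with $\xi=-2kb_h(Z)$ and $\eta=-2b_0(\tilde Z)$. For the second order terms, note that in an orthonormal basis $(e_i)$
\[
\Pi(z)=\sum_{i=1}^3(z\times e_i)\otimes(z\times e_i),\qquad\sum_{i=1}^3|z\times e_i|^2=2|z|^2.
\]
Apply \eqref{second} with $\xi=\sqrt\lambda\,\sigma_h(Z)\times e_i$ and $\eta=\sigma_0(\tilde Z)\times e_i$, and sum over $i$. The required integrability comes from \eqref{conv}. We find
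\begin{align*}
u'(t)&\leq4\,\E\big[|X-Y|\,|kb_h(Z)-b_0(\tilde Z)|\big]+2\,\E\big|\sqrt\lambda\,\sigma_h(Z)-\sigma_0(\tilde Z)\big|^2\\
&\qquad+2\,\E\big[(1-\lambda)|Z|^{\gamma+2}\big]\\
&\leq4\,\E R+4(1-k)\,\E\big[|X-Y|\,|Z|^{\gamma+1}\big]+6\,\E\big[(1-\lambda)|Z|^{\gamma+2}\big],
\end{align*}
where we used $(1-\sqrt\lambda)^2\leq1-\lambda$. Integrating first in $V_*$ by \eqref{conv}, we bound the middle term by $C\delta^4\E[|X-Y|\br V]\leq C\delta^4$. The last term is at most $C\delta^2\E[|Z|^{\gamma+2}+|Z|^{\gamma+4}]\leq C\delta^2$, by \eqref{conv} and the bound on $M_4(f_t)$.
\end{proof}

\section{Soft potentials}\label{secsoft}

It remains to estimate $\E R$. We use a variant of \cite[Remark 2.2]{FG2}.

\begin{lemma}\label{lip}
For $\alpha\in[-3,0)$, $h\geq0$ and $z,\tilde z\neq0$,
\[
\big|(|z|+h)^\alpha z-|\tilde z|^\alpha\tilde z\big|\leq4(|z-\tilde z|+h)\min(|z|,|\tilde z|)^\alpha.
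\]
If $\alpha\geq-1$ and $h=0$, the minimum can be replaced by the maximum, and $z=0$ is then allowed.
\end{lemma}

\begin{proof}
By the mean value theorem, $\big|(|z|+h)^\alpha-|z|^\alpha\big|\,|z|\leq3h|z|^\alpha$. We may thus assume that $h=0$ and, by symmetry, that $|z|\leq|\tilde z|$. The left-hand side is then at most
\[
|\tilde z|^\alpha|z-\tilde z|+|z|\big(|z|^\alpha-|\tilde z|^\alpha\big).
\]
The second term is at most $3|z|^\alpha|z-\tilde z|$, again by the mean value theorem. If $\alpha\geq-1$, then $|z|^{1+\alpha}\leq|\tilde z|^{1+\alpha}$, so the second term is also at most $|\tilde z|^\alpha(|\tilde z|-|z|)$. The case $z=0$ is immediate.
\end{proof}

We have $|Z-\tilde Z|+h\leq\Delta+\Delta_*$ and $|X-Y|\leq\Delta$. With $\ell=\min(|Z|,|\tilde Z|)$, the lemma for $\alpha=\gamma$ and $\alpha=\gamma/2$ therefore gives
\begin{equation}\label{Rbound}
R\leq C(\Delta^2+\Delta_*^2)\,\ell^\gamma.
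\end{equation}
When $\gamma\geq-1$ and $h=0$, the same bound holds with $|\tilde Z|^\gamma$ in place of $\ell^\gamma$.

\begin{proof}[Proof of Theorem \ref{general}(i)]
We may assume that $j$ is integrable up to the time considered. The pair $(V_*,W_*)$ is independent of $(V,W,\Delta)$, so
\[
\E\big[\Delta^2|Z|^\gamma\big]\leq J_\gamma(f_t)\,\E\Delta^2,\qquad\E\big[\Delta^2|\tilde Z|^\gamma\big]\leq J_\gamma(g_t)\,\E\Delta^2.
\]
By symmetry the same holds for $\Delta_*$. Since $\ell^\gamma\leq|Z|^\gamma+|\tilde Z|^\gamma$, we deduce from \eqref{Rbound}, its variant for $\gamma\geq-1$, and \eqref{lower} that $\E R\leq Cj(t)u(t)$. Proposition \ref{diffineq} becomes $u'\leq C(1+j)u$ almost everywhere. Gr\"onwall's lemma, together with \eqref{upper} at time $0$ and \eqref{lower} at time $t$, gives the result.
\end{proof}

\section{The Coulomb case}\label{seccoul}

When $\gamma=-3$, the quantity $J_\gamma$ diverges logarithmically. We therefore use \eqref{Rbound} only away from the singularity.

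\begin{proof}[Proof of Theorem \ref{general}(ii)]
Let $r\in(0,1)$ and let $\mu$ be $f_t$ or $g_t$. Since $\mu\leq K$, we have for all $v$ and for $i=1,2$
\[
\int_{|v-v_*|\geq r}\frac{\mu(dv_*)}{|v-v_*|^3}\leq1+C\log\frac1r,\qquad\int_{|v-v_*|<r}\frac{\mu(dv_*)}{|v-v_*|^i}\leq Cr^{3-i}.
\]
On $\{\ell\geq r\}$ we use \eqref{Rbound}. On $\{\ell<r\}$ we use $|b_h(z)|\leq|z|^{-2}$ and $|\sigma_h(z)|^2\leq|z|^{-1}$. This yields
\[
R\leq C(\Delta^2+\Delta_*^2)\,\ell^{-3}\one_{\ell\geq r}+\big(2\Delta\ell^{-2}+4\ell^{-1}\big)\one_{\ell<r}.
\]
Every $F\geq0$ satisfies $F(\ell)\leq F(|Z|)+F(|\tilde Z|)$. By independence, as in the previous section, and by \eqref{lower},
\[
\E R\leq C\Big[u\Big(1+\log\frac1r\Big)+r\sqrt u+r^2\Big].
\]
By \eqref{upper} we have $0<u\leq4K+2$. Put $K'=e(4K+2)$ and $y=\log(K'/u)\geq1$, and choose $r=(u/K')^{1/2}$. Proposition \ref{diffineq} then gives $u'\leq Cuy$, that is $y'\geq-Cy$, almost everywhere. Hence $y(t)\geq e^{-CT}y(0)$, which means that
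\[
u(t)\leq K'\big(u(0)/K'\big)^{\exp(-CT)}.
\]
We conclude by \eqref{upper} and \eqref{lower}.
\end{proof}

\appendix

\section{A common time of existence}

We prove Proposition \ref{local} by the usual $L^q$ estimate, as in Desvillettes and Mouhot \cite{DM} and in \cite{God}. It rests on the change of variables behind the cancellation lemma of \cite{ADVW}.

Changing $\sigma$ into $-\sigma$ exchanges $v'$ and $v_*'$. So replacing $\beta$ by $[\beta(\theta)+\beta(\pi-\theta)]\one_{\theta\leq\pi/2}$ does not change $\bar A$, and it does not increase $\int\theta^2\beta$. We may thus assume that $\beta$ is supported in $[0,\pi/2]$ and that $\int\theta^2\beta\leq4/\pi$. This inequality is all that \eqref{Gbound} and \eqref{tail} require.

\medskip
\underline{Step 1}: suppose that $h>0$ and that $\beta$ is bounded. The collision rate $\int B\,d\sigma$ is then bounded. So \eqref{boltz} has a unique global solution in $L^1$, which is nonnegative and conserves mass and energy \cite{Ark}.

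Fix $v_*$ and $\theta$, and put $\kappa=\cos(\theta/2)\in[2^{-1/2},1]$. By \eqref{mn}, $|v'-v_*|=\kappa|z|$. By rotation invariance, the direction of $v'-v_*$ is uniformly distributed when $z/|z|$ and $\varphi$ are. Polar coordinates around $v_*$ therefore give, for $F\geq0$,
\begin{equation}\label{cancel}
\int_{\R^3}\int_0^{2\pi}(|z|+h)^\gamma F(v')\,d\varphi\,dv=2\pi\int_{\R^3}\kappa^{-3-\gamma}(|z|+\kappa h)^\gamma F(v)\,dv.
\end{equation}
The right-hand side of \eqref{boltz} is $Q(f_t,f_t)$, where $Q$ is the bilinear operator defined by
\[
\int Q(F,G)\,\phi\,dv=\iint A\phi(v,v_*)F(v)G(v_*)\,dv\,dv_*.
\]
By \eqref{cancel} and H\"older's inequality, $\|Q(F,G)\|_{L^p}\leq C_B\|F\|_{L^p}\|G\|_{L^1}$ for all $p\in[1,\infty]$. Thus \eqref{boltz} is an ordinary differential equation in $L^1\cap L^q$, and $f$ is $C^1$ on $[0,\infty)$ with values in this space.

Let $1<p<q$. Young's inequality gives $px(y^{p-1}-x^{p-1})\leq(p-1)(y^p-x^p)$ for $x,y\geq0$. With \eqref{cancel}, we obtain
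\begin{align*}
\frac d{dt}\int f_t^p&=p\iint A(f_t^{p-1})(v,v_*)f_t(v)f_t(v_*)\,dv\,dv_*\\
&\leq(p-1)\iint A(f_t^p)(v,v_*)f_t(v_*)\,dv\,dv_*=(p-1)\int f_t^p\,(S*f_t),
\end{align*}
where
\[
S(z)=2\pi\int_0^{\pi/2}\big[\kappa^{-3-\gamma}(|z|+\kappa h)^\gamma-(|z|+h)^\gamma\big]\beta(\theta)\,d\theta.
\]
The mean value theorem in $\kappa$ and the bound $1-\kappa\leq\theta^2/8$ show that
\[
0\leq S(z)\leq C\big[(3+\gamma)(|z|+h)^\gamma+h(|z|+h)^{\gamma-1}\big],
\]
with an absolute constant $C$. If $\gamma>-3$, then $S(z)\leq C|z|^\gamma$ and we use \eqref{JLq}. If $\gamma=-3$, then $\|S\|_{L^1}\leq C\int h(|z|+h)^{-4}dz$, which is finite and independent of $h$. In both cases $\|S*f_t\|_\infty\leq C_0(1+\|f_t\|_{L^q})$ with $C_0=C_0(\gamma,q)$. Integrating in time and letting $p\uparrow q$, we get
\[
\|f_t\|_{L^q}\leq\|f_0\|_{L^q}\exp\Big(C_0\int_0^t(1+\|f_s\|_{L^q})\,ds\Big).
\]
By continuity, $\|f_t\|_{L^q}\leq2\|f_0\|_{L^q}$ up to the time $T_*=\big[2C_0(1+2\|f_0\|_{L^q})\big]^{-1}$.

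\medskip
\underline{Step 2}: approximation. For \eqref{boltz} with a general kernel, take $h_N=\max(h,1/N)$ and $\beta_N=\min(\beta,N)$. For \eqref{landau}, take $h_N=1/N$ and $\beta_N=\frac{12}\pi N^3\one_{\theta<1/N}$. Let $A_N$ be the corresponding operators. By Taylor's formula and \eqref{mn2}, for each $\phi\in C_b^2$ we have $A_N\phi\to\cG\phi$ locally uniformly on $\{v\neq v_*\}$.

The solutions $f^N$ of Step 1 satisfy \eqref{H} on $[0,T_*]$, uniformly in $N$. They are tight, and the maps $t\mapsto\int\phi\,df_t^N$ are uniformly Lipschitz by \eqref{Gbound} and \eqref{conv}. Along a subsequence, $f_t^N$ therefore converges narrowly for every $t\in[0,T_*]$ to some $\mu_t$, which inherits the bounds on the energy and on the $L^q$ norm. On $\{r\leq|z|\leq1/r\}$, the functions $\bar A_N\phi$ are uniformly bounded and converge locally uniformly. By \eqref{tail} and \eqref{conv}, the contribution of the complement to \eqref{wf} tends to $0$ with $r$, uniformly in $N$. We can thus pass to the limit in \eqref{wf}, and $\mu$ is the required solution. \qed

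\end{document}
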